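# A band-limited monotonic optimal control algorithm for NMR pulse sequence design with convergence to the global optimum

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulses designed by optimal control are useful in nuclear magnetic resonance (NMR) only if the spectrometer can produce them. Smoothing monotonic algorithms address this by filtering the pulse as far as monotonicity permits. They guarantee neither that the result lies in the desired frequency band nor that it is optimal. We present a monotonic algorithm whose iterates lie exactly in a prescribed pass band, and we prove that it converges globally for long pulses. For every controllable spin system, every pass band and every amplitude limit, the algorithm started from filtered noise reaches the unitary bound on Hermitian transfer, or any prescribed gate, with probability at least $1-e^{-cT}$, where $T$ is the pulse duration. The error decreases geometrically at a rate independent of $T$. If the band contains the transition frequencies, a suitable initial pulse gives convergence with root-mean-square amplitude $a$ for all $T\ge C/a$, which is the optimal order. For narrow bands far from resonance, we show that exponentially long pulses are unavoidable.

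## I. Introduction

Optimal control has become a standard route to new experiments in liquid-state NMR, solid-state NMR and magnetic resonance imaging (MRI). Most designs use gradient ascent [1] or monotonic algorithms of the Krotov type [2]. Left unconstrained, both tend to produce rapidly varying radio-frequency (rf) fields that are hard to implement.

Building on Lapert *et al.* [3], Maximov, Salomon, Turinici and Nielsen [4] proposed to interpolate between each Krotov update and its frequency-truncated version. The weight of the truncated version is reduced until the functional does not decrease. The values of the functional then converge, but the accepted pulse may retain out-of-band components, and nothing is shown about the quality of the limit. Other approaches use filters with an estimated Lagrange multiplier [5], quadratic spectral penalties [6], expansions in smooth functions [7], or constrained splitting and post-processing [8]. These methods restrict the spectrum, but they do not guarantee that the optimum is reached.

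Convergence theory has developed separately. Salomon [9] proved convergence of the iterates of monotonic schemes to critical points. Such points need not be optimal, since control landscapes can contain traps [10]. Wiedmann *et al.* [11] showed that gradient descent almost surely either diverges or finds the optimum, assuming that the propagator can be varied in every direction at every parameter value. The result closest to ours is that of Pereira da Silva and Rouchon [12]. Their Lyapunov iteration generates a prescribed gate from a random periodic seed when the duration is long enough, but its corrections are not confined to a frequency band. Borneman and Cory [13] argued that the nonlinear spin response should preserve controllability under limited bandwidth.

In this paper, we obtain monotonicity, exact band limitation, an amplitude bound and global convergence in one algorithm. To our knowledge, this is the first global convergence theorem under an exact spectral constraint that holds for every controllable system. The band may be arbitrarily narrow and may exclude all transition frequencies. The key step is to show that filtering cannot suppress the gradient anywhere in a large neighborhood of a typical initial pulse.

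Several ingredients have antecedents. Perturbing a reference control with controllable linearization is the idea of Coron's return method and of Sontag's nonsingular controls [14]. Showing that the iterates remain near a well-conditioned random starting point is familiar from overparameterized learning [15]. We also use the local approximation property of band-limited functions known as superoscillation [16].

## II. The optimal control problem

We write $A_k=-iH_k$, where $H_0$ is the internal Hamiltonian and $H_1,\dots,H_m$ are the rf operators, all traceless. The propagator obeys

$$\dot U_\omega=\Big(A_0+\sum_{k=1}^m\omega_k(t)A_k\Big)U_\omega,\qquad U_\omega(0)=1. \tag{1}$$

Our only assumption on the system is that the Lie algebra $\mathfrak g$ generated by $A_0,\dots,A_m$ is semisimple. This includes every controllable system, for which $\mathfrak g=\mathfrak{su}(n)$, and every jointly controllable finite ensemble. The corresponding connected group $G$ is compact. We use the inner product $\langle X,Y\rangle=\operatorname{Re}\operatorname{Tr}(X^\dagger Y)$ and put $d=\dim\mathfrak g$ and $b^2=\sum_{k\ge1}|A_k|^2$.

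Let $\mathfrak m$ be the span of the operators $e^{-tA_0}A_ke^{tA_0}$, with $t\in\mathbb R$ and $k\ge1$. The finitely many frequencies occurring in these operators are the *transition frequencies*. The algebra generated by $\mathfrak m$ is an ideal, and the quotient is generated by $A_0$ alone. Since $\mathfrak g$ is semisimple, **$\mathfrak m$ generates $\mathfrak g$**.

As in Ref. [4], the functional to be maximized is

$$J(\omega)=\phi(U_\omega(T))-\lambda\|\omega\|^2,\qquad\lambda\ge0. \tag{2}$$

Here $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(0,T;\mathbb R^m)$, and $\phi$ is any real-analytic function on $G$, with maximum $\phi_{\max}$. The gradient $\nabla\phi(U)\in\mathfrak g$ and the Hessian are defined by the first and second derivatives of $\phi(Ue^{sX})$ at $s=0$. We denote the largest Hessian eigenvalue by $\beta(U)$.

We say that $\phi$ satisfies **condition (K)** if

- (K1) $\beta>0$ at every critical point that is not a global maximum;
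- (K2) $|\nabla\phi|^2\ge\mu(\phi_{\max}-\phi)$ near the global maxima, for some $\mu>0$.

Property (K2) holds if each maximizer lies on a submanifold of maximizers, normal to which the Hessian is negative definite. Condition (K) does not involve the pulses. We verify it for the usual NMR objectives in Sec. V.

Put $\hat A_k(t)=U_\omega(t)^{-1}A_kU_\omega(t)$. For $X\in\mathfrak g$ and a pulse variation $v$, define

$$g_X^\omega(t)=\big(\langle X,\hat A_k(t)\rangle\big)_{k=1}^m,\qquad Dv=\int_0^T\sum_kv_k\hat A_k\,dt. \tag{3}$$

We call $g_X^\omega$ the *response* and drop the superscript when the pulse is clear. It satisfies $|g_X(t)|\le b|X|$ and $\langle X,Dv\rangle=(g_X,v)$. The first variation of $U_\omega(T)$ is $U_\omega(T)Dv$. Hence the gradient of the final cost with respect to the pulse is $g=g_{\nabla\phi}$.

A *pass band* $B$ is a nonempty finite union of bounded open intervals, symmetric about zero. We put $\Omega=\sup B$. Let $V_B$ be the space of real $T$-periodic trigonometric polynomials with values in $\mathbb R^m$ and frequencies in $B$. This is the range of Fourier truncation.

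To switch the field on and off smoothly, fix $r\ge0$. Let $V\subset V_B$ consist of the pulses whose derivatives of order less than $r$ vanish at $t=0$ and $t=T$. Let $P$ be the orthogonal projection onto $V$. For large $T$ and $f\in V_B$,

$$\|f^{(l)}\|_\infty\le\Omega^l\|f\|_\infty,\qquad \|f\|_\infty\le C\|f\|,\qquad \|f-Pf\|\le C\|f\|_\infty. \tag{4}$$

Throughout, $c$ and $C$ denote positive constants independent of $T$. The first estimate is Bernstein's inequality. The second follows from Cauchy–Schwarz, since there are at most $\Omega T/\pi+1$ frequencies. For the third, the functionals $f\mapsto f_k^{(l)}(0)$, $l<r$, have the Gram matrix $T^{-1}\sum_\nu(i\nu)^l(-i\nu)^{l'}$, summed over the allowed frequencies. This converges to a positive definite integral over $B$, and the values of the functionals are bounded by the first estimate.

## III. Monotonic convergence

Let $\omega\in V$ be the current pulse and $U=U_\omega(T)$. For a variation $v$, the operator $Z(t)=U_\omega(t)^{-1}U_{\omega+v}(t)$ solves $\dot Z=\sum_kv_k\hat A_kZ$. Differentiating $\phi(UZ(t))$ gives the exact identity

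$$\phi(U_{\omega+v}(T))-\phi(U)=\int_0^Tv(t)\cdot\Gamma(t,Z(t))\,dt,\qquad \Gamma_k(t,Z)=\langle Z\,\nabla\phi(UZ)\,Z^{-1},\hat A_k(t)\rangle .$$

We have $\Gamma(t,1)=g(t)$. Since $G$ is compact, there is a constant $L$, depending only on $\phi$ and $b$, such that

$$|\Gamma(t,Z(t))-g(t)|\le L\int_0^t|v|. \tag{5}$$

The gradient of $J$ on $V$ is $p=Pg-2\lambda\omega$. It follows that, for $v\in V$,

$$J(\omega+v)-J(\omega)\ge(p,v)-(LT/2+\lambda)\|v\|^2. \tag{6}$$

**The filtered sweep.** Given $\Lambda>0$, propagate $Z$ forward with the time-local update

$$v(t)=\delta(t):=\Lambda^{-1}\big[p(t)+\Gamma(t,Z(t))-g(t)\big], \tag{7}$$

and put $\omega'=\omega+P\delta$. This is a Krotov sweep from which the inadmissible part $g-Pg$ of the gradient has been subtracted in advance. We accept $\omega'$ if

$$J(\omega')-J(\omega)\ge\tfrac14\max\big\{\Lambda\|\omega'-\omega\|^2,\ \|p\|^2/\Lambda\big\}. \tag{8}$$

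This test succeeds whenever $\Lambda\ge4LT+8\lambda$. Indeed, Eq. (5) then gives $\|\delta-p/\Lambda\|\le\|\delta\|/4$. Hence $\|\delta\|\le4\|p\|/(3\Lambda)$ and $(p,P\delta)\ge2\|p\|^2/(3\Lambda)$. By Eq. (6), the gain is at least $(\frac23-\frac29)\|p\|^2/\Lambda=\frac49\|p\|^2/\Lambda$, which implies Eq. (8).

**The curvature step.** To leave saddle points we use a direction of positive curvature, with a cubic acceptance test in the spirit of Ref. [17]. Fix $\Lambda_0>0$. If $\beta(U)>0$, let $X$ be a corresponding unit eigenvector. Let $v\in V$ be the least-norm solution of $Dv=X$, if there is one. A candidate $\omega'=\omega+sv$ is accepted if

$$J(\omega')-J(\omega)\ge\max\big\{\tfrac14\|p\|\,\|\omega'-\omega\|,\ (\Lambda_0T\|\omega'-\omega\|^2)^{3/2}\big\}. \tag{9}$$

The overall algorithm is as follows.

1. Choose $\omega^0\in V$.
2. For $\ell=0,1,\dots$:

   a. Propagate with $\omega^\ell$ and compute the projected gradient $p^\ell$.

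   b. Perform the filtered sweep with $\Lambda=\Lambda_0T$, doubling $\Lambda$ until Eq. (8) holds.

   c. If the curvature direction exists, test $s=1,2^{-1},\dots,2^{-\ell}$ against Eq. (9).

   d. Let $\omega^{\ell+1}$ be the accepted candidate with the largest $J$.

Further candidates in $V$, such as quasi-Newton steps, may be tested against Eq. (9) without affecting any proof below.

Step b ends with $\Lambda\le\bar\Lambda=\max\{\Lambda_0T,\,8LT+16\lambda\}$. Write $\Delta_\ell=J(\omega^{\ell+1})-J(\omega^\ell)$ and $x_\ell=\|\omega^{\ell+1}-\omega^\ell\|$. The two tests give

$$\Delta_\ell\ge\frac{\|p^\ell\|^2}{4\bar\Lambda},\qquad \Delta_\ell\ge\tfrac14\|p^\ell\|\,x_\ell,\qquad \Lambda_0Tx_\ell^2\le\max\{4\Delta_\ell,\Delta_\ell^{2/3}\}. \tag{10}$$

**Theorem 1.** *For every $T>0$ and $\omega^0\in V$, all iterates lie in $V$, the functional is nondecreasing, and*

$$\min_{\ell<N}\|p^\ell\|^2\le 4\bar\Lambda\,\big(\phi_{\max}-J(\omega^0)\big)/N .$$

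*If $\lambda>0$, the iterates converge to a stationary point of $J$ on $V$.*

*Proof.* Summing the first inequality in Eq. (10) gives the bound and shows that $p^\ell\to0$. For convergence we use the theorem of Absil, Mahony and Andrews [18]. It concerns sequences along which an analytic function gains at least a fixed multiple of gradient norm times step length, with zero gain only for a zero step. Such a sequence either converges or tends to infinity. Equation (10) supplies these hypotheses, and for $\lambda>0$ monotonicity keeps the iterates bounded. ∎

## IV. Frequency constraining and global convergence

We now set $\lambda=0$ and replace the running cost by an explicit amplitude limit.

The initial pulse is obtained by filtering noise. Fix a nonzero real Schwartz function $\chi$ whose Fourier transform has compact support in $B$, and a sampling step $0<h\le\pi/\Omega$. Draw $\xi_j$, $0\le j<\lfloor T/h\rfloor$, independently and uniformly from $[-a_0,a_0]^m$, and put

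$$u(t)=\sum_{l\in\mathbb Z}\sum_j\xi_j\,\chi(t-jh-lT),\qquad\omega^0=Pu. \tag{11}$$

By Poisson summation, $u\in V_B$.

**Theorem 2.** *Let $\lambda=0$.*

*(i) Let $B$ be any pass band and let $a>0$. For every sufficiently small $a_0>0$ there are $T_0,c,C>0$ with the following property. For $T\ge T_0$, with probability at least $1-e^{-cT}$, the iteration started from Eq. (11) satisfies $\|\omega^\ell\|_\infty\le a$ for all $\ell$, and:*

*(a) the iterates converge to a pulse $\omega^\infty\in V$ whose propagator satisfies $\nabla\phi=0$ and $\beta\le0$;*

*(b) if (K) holds, then*

$$\phi_{\max}-\phi(U_{\omega^\ell}(T))\le Ce^{-c\ell},\qquad\|\omega^\ell-\omega^\infty\|_\infty\le CT^{-1/2}e^{-c\ell}.$$

*(ii) Suppose that $B$ contains the transition frequencies. For all sufficiently small $a>0$ and all $T\ge C/a$, there is an initial pulse, independent of $\phi$, for which (a) and (b) hold and every iterate has root-mean-square amplitude $\|\omega^\ell\|/\sqrt T\le a$. Here $c$ and $C$ are independent of both $a$ and $T$.*

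Thus accuracy $\epsilon$ requires $O(\log(1/\epsilon))$ iterations, uniformly in $T$. In case (i), Eq. (4) also bounds the slew rate of every iterate by $\Omega a$.

### A. Convergence from a regular pulse

We call $\omega^0\in V$ *$(\sigma,\kappa)$-regular* if

$$\|Pg_X^\omega\|\ge\sigma\sqrt T\,|X|\quad\text{for all }X\in\mathfrak g\text{ and all }\omega\text{ with }\|\omega-\omega^0\|\le\kappa\sqrt T. \tag{12}$$

**Proposition 3.** *For each $\sigma>0$ there is $C_*$, independent of $\kappa$ and $T$, with the following property. If $\omega^0$ is $(\sigma,\kappa)$-regular and $\kappa T\ge C_*$, then $\sum_\ell x_\ell\le C_*/\sqrt T$ and, for large $T$, statements (a) and (b) hold with constants independent of $\kappa$ and $T$.*

*Proof. Length of the path.* The Łojasiewicz inequality [18] states that near any $U_*$ one has $|\nabla\phi|\ge c|\phi-\phi(U_*)|^\alpha$ for some $\alpha<1$. By compactness, $\phi$ therefore has finitely many critical values. If $\varrho(y)$ is the distance from $y$ to these values, then

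$$|\nabla\phi|\ge c\,\varrho(\phi)^\alpha\quad\text{on }G.$$

Since $\varrho(\phi)$ is bounded, we may assume $2/3\le\alpha<1$.

Suppose that $\omega^\ell$ lies in the ball of Eq. (12), and put $y_\ell=J(\omega^\ell)$. Then $\|p^\ell\|\ge\sigma\sqrt T|\nabla\phi|$. As $\Delta_\ell$ is bounded, Eq. (10) gives

$$\sqrt T\,x_\ell\,\varrho(y_\ell)^{\alpha}\le C\Delta_\ell,\qquad \sqrt T\,x_\ell\le C\Delta_\ell^{1/3}\le C\Delta_\ell^{1-\alpha}. \tag{13}$$

If $0<\Delta_\ell\le\varrho(y_\ell)$, then $\varrho\le2\varrho(y_\ell)$ on $[y_\ell,y_{\ell+1}]$, and we use the first bound. If $\Delta_\ell>\varrho(y_\ell)$, then $\varrho\le2\Delta_\ell$ there, and we use the second. In both cases, and trivially when $\Delta_\ell=0$,

$$\sqrt T\,x_\ell\le C\int_{y_\ell}^{y_{\ell+1}}\varrho(y)^{-\alpha}\,dy .$$

The integral over the whole range of $\phi$ is finite. Thus the path has length at most $C_*/\sqrt T$, up to and including any first step out of the ball. Since $C_*/\sqrt T\le\kappa\sqrt T$, there is no such step. The iterates converge, and $p^\ell\to0$ implies $\nabla\phi=0$ at the limit.

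*Leaving saddle points.* By Eq. (12), the curvature direction exists whenever $\beta>0$. It satisfies $\|v\|\le1/(\sigma\sqrt T)$, so $\int|v|\le1/\sigma$. For small $s>0$, the Dyson series gives

$$U_{\omega+sv}(T)=U\exp\big(sX+O(s^2)\big),$$

uniformly in $T$. The gain is therefore at least $\beta s^2/2-Cs|\nabla\phi|-Cs^3$. The right side of Eq. (9) is at most $Cs|\nabla\phi|+Cs^3$.

Given $\beta_0>0$, choose first $s=2^{-j}$ and then $\eta>0$ sufficiently small. We obtain

$$\ell\ge j,\quad\beta\ge\beta_0,\quad|\nabla\phi|\le\eta\quad\Longrightarrow\quad\Delta_\ell\ge\beta_0s^2/4. \tag{14}$$

Since $\Delta_\ell\to0$, the limit has $\beta\le0$. This proves (a).

*The rate.* Assume (K), and choose $\epsilon_0>0$ so that (K2) holds on $\{\phi>\phi_{\max}-\epsilon_0\}$. On the compact complement, (K1) provides $\beta_0>0$ such that $\beta\ge\beta_0$ wherever $|\nabla\phi|\le\eta$, provided that $\eta$ is small enough. In this complement, each iteration with $\ell\ge j$ gains at least

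$$\min\{\beta_0s^2/4,\ \sigma^2\eta^2T/(4\bar\Lambda)\},$$

by Eqs. (10) and (14). This quantity is independent of $T$, because $\bar\Lambda/T$ is constant.

After a bounded number of iterations, $\phi$ thus exceeds $\phi_{\max}-\epsilon_0$. From then on,

$$\Delta_\ell\ge\frac{\sigma^2\mu T}{4\bar\Lambda}\,(\phi_{\max}-y_\ell).$$

The error decreases geometrically. Equations (13) and (4) give the corresponding bound on the pulses. ∎

### B. Responses without a spectral gap

It remains to find regular pulses. The difficulty is that a response might lie entirely outside the pass band, as it does for the zero pulse when $B$ contains no transition frequency. In this subsection, pulses are defined on the whole real line, with $U_\omega(0)=1$.

**Lemma 4.** *There is a piecewise constant pulse $\omega_*$ of compact support such that, for every $X\ne0$, the Fourier transform of $g_X^{\omega_*}$ vanishes on no open interval.*

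*Proof.* For a piecewise constant pulse $\omega$ on an interval $[0,t_1]$, consider the subspace

$$\mathcal N(\omega)=\{X:\ g_X^\omega=g_X^0\text{ on }[0,t_1]\}.$$

Choose $\omega_*$ and $t_1$ to minimize its dimension. Continuing the pulse can only shrink this subspace, so every piecewise constant continuation of $\omega_*$ leaves it unchanged. We first show that it is zero.

Take $X\in\mathcal N(\omega_*)$ and put $Y(t)=U_\omega(t)XU_\omega(t)^{-1}$, so that $g_{X,k}=\langle Y,A_k\rangle$. Let $\mathfrak a$ be the space of all $W\in\mathfrak g$ for which the function $\langle Y(t),W\rangle$, $t\ge t_1$, is the same for all continuations. Then $A_1,\dots,A_m\in\mathfrak a$. For $W\in\mathfrak a$, the right derivative

$$-\langle Y,[A_0,W]\rangle-\sum_k\omega_k(t^+)\langle Y,[A_k,W]\rangle$$

is also independent of the continuation. The value $\omega(t^+)$ is arbitrary. Hence

$$\langle Y,[A_k,W]\rangle=0\quad(k\ge1),\qquad[A_0,W]\in\mathfrak a .$$

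Thus $\mathfrak a$ is an ideal containing $A_1,\dots,A_m$. It contains $\mathfrak m$, and so equals $\mathfrak g$. The first relation now says that $Y(t)$ commutes with $A_1,\dots,A_m$ for all $t\ge t_1$. Using the zero continuation and analyticity in $t$, we see that $Y(t_1)$ commutes with $\mathfrak m$. It is therefore central in $\mathfrak g$, and $X=0$.

Now extend $\omega_*$ by zero, and suppose that the Fourier transform of $g_X^{\omega_*}$ vanishes on an interval. The free response $g_X^0$ is a finite sum of exponentials. Hence the transform of $f=g_X^{\omega_*}-g_X^0$ vanishes on a smaller interval. Moreover, $f$ is bounded and vanishes for $t\le0$.

Multiply $f$ by a nonzero Schwartz function with sufficiently narrow spectrum around zero. The product is square integrable and supported on a half-line, and its transform still vanishes on an interval. That transform belongs to the Hardy space $H^2$, whose nonzero elements cannot vanish on a set of positive measure [19]. The multiplier has isolated zeros, so $f=0$. Thus $X\in\mathcal N(\omega_*)=\{0\}$. ∎

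Let $\mathcal S$ be the space of finite sums $\sum_jc_j\chi(t-jh)$ with $c_j\in\mathbb R^m$. Given test functions $\psi_1,\dots,\psi_d$, define $M(\omega):\mathfrak g\to\mathbb R^d$ by

$$M(\omega)X=\Big(\int_{\mathbb R}\psi_i\cdot g_X^\omega\,dt\Big)_{i=1}^d .$$

For $|t|\le R$, Duhamel's formula gives $|g_X^\omega-g_X^{\omega'}|\le2b^2|X|\int_{-R}^R|\omega-\omega'|$. Consequently, if $f=g_X^{\omega'}$ on $[-R,R]$ and $|f|\le b|X|$ everywhere, then

$$\Big|\Big(\int\psi_i\cdot f\Big)_i-M(\omega)X\Big|\le2b|X|\sum_i\Big(b\|\psi_i\|_{L^1}\int_{-R}^R|\omega-\omega'|+\int_{|t|>R}|\psi_i|\Big). \tag{15}$$

No bound on $\omega'$ outside $[-R,R]$ is needed, because responses are bounded by unitarity.

**Lemma 5.** *For every $a_0>0$ there are $\psi_1,\dots,\psi_d,w\in\mathcal S$ such that $M(w)$ is invertible and all coefficients of $w$ lie in $(-a_0,a_0)^m$.*

*Proof.* Suppose that a bounded function $f$ is orthogonal to $\mathcal S$. Its convolution with $\chi(-t)$ is bounded, has spectrum strictly inside $(-\pi/h,\pi/h)$, and vanishes on $h\mathbb Z$. By the sampling theorem the convolution is zero. Thus $\hat f$ vanishes on the open set where $\hat\chi\ne0$.

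This has two consequences. First, by Lemma 4, no response $g_X^{\omega_*}$ with $X\ne0$ is orthogonal to $\mathcal S$. We can therefore choose $\psi_i\in\mathcal S$ making $M(\omega_*)$ invertible. Second, a compactly supported $f$ orthogonal to $\mathcal S$ is zero, since its transform is entire. By duality, $\mathcal S$ is dense in $L^1(-R,R)$ for every $R$.

Take $R$ large, and then $w_1\in\mathcal S$ close to $\omega_*$ in $L^1(-R,R)$. By Eq. (15), $M(w_1)$ is invertible.

The amplitude of $w_1$ may be very large. However, $w_1$ is integrable. In the interaction frame, the Dyson series for $g_X^{zw_1}(t)$ therefore converges uniformly in $t$, locally uniformly in $z\in\mathbb C$. Hence $\det M(zw_1)$ is entire. It is nonzero at $z=1$, so it is nonzero for arbitrarily small $z>0$. Take $w=zw_1$. ∎

Applying Eq. (15) once more, we find $R,\varepsilon,\gamma>0$ with the following *window property*:

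**(W)** *If $\int_{-R}^R|\omega'-w|\le2\varepsilon$, $f=g_X^{\omega'}$ on $[-R,R]$, and $|f|\le b|X|$ everywhere, then $|(\int\psi_i\cdot f)_i|\ge\gamma|X|$.*

### C. Regularity of filtered noise

A long pulse is regular if it resembles $w$ on a positive fraction of its duration. We include a time scale $\theta$ for use in Sec. IV D.

**Lemma 6.** *Let $0<\theta\le1$. Let $\psi_i$ be Schwartz functions with spectrum in $B$ and $|\psi_i(t)|\le C_0\theta/(1+\theta^2t^2)$. Assume that (W) holds with $R/\theta$ in place of $R$.*

*Let $u\in V_B$ satisfy $\|u\|_\infty\le C_0\theta$. Suppose that $[0,T]$ contains at least $2q\theta T$ nonoverlapping windows $|t-\tau|\le R/\theta$, on each of which $\int|u(t)-w(t-\tau)|\,dt\le\varepsilon$. Then $Pu$ is $(\sigma,\kappa\theta)$-regular for $T\ge T_1$, where $\sigma,\kappa,T_1>0$ are independent of $\theta$ and $u$.*

*Proof.* Put $\kappa=q\varepsilon/2$. By Eq. (4), $\|Pu-u\|\le C\theta\le\kappa\theta\sqrt T$ for large $T$. If $\|\omega-Pu\|\le\kappa\theta\sqrt T$, then

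$$\int_0^T|\omega-u|\le q\varepsilon\theta T.$$

Thus $\int|\omega-u|$ exceeds $\varepsilon$ on at most $q\theta T$ windows. Discard these. At least $q\theta T$ windows remain.

Let $|X|=1$, and extend $g_X^\omega$ periodically from $[0,T]$. On a window with center $\tau$, it is the response of the shifted pulse to the unit vector $U_\omega(\tau)XU_\omega(\tau)^{-1}$. By (W), on each remaining window the vector

$$y_\tau=\Big(\int_{\mathbb R}\psi_i(t-\tau)\cdot g_X(t)\,dt\Big)_{i=1}^d$$

has length at least $\gamma$.

Let $v\in V_B$ be the $T$-periodization of $\sum_{\tau,i}(y_{\tau,i}/|y_\tau|)\,\psi_i(t-\tau)$, summed over the remaining windows. The centers and their periodic copies are at least $2R/\theta$ apart, so $\|v\|_\infty\le C\theta$. Also,

$$(v,g_X)=\sum_\tau|y_\tau|\ge\gamma q\theta T.$$

Using Eq. (4) again,

$$C\theta\sqrt T\,\|Pg_X\|\ge(Pv,g_X)\ge\gamma q\theta T-Cb\,\theta\sqrt T .$$

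For large $T$, this proves Eq. (12). ∎

*Proof of Theorem 2(i).* Equations (4) and (11) give $\|u\|_\infty,\|\omega^0\|_\infty\le C_1a_0$, with $C_1$ independent of $a_0$. Take $a_0\le a/(2C_1)$, and choose $w=\sum_jc_j\chi(t-jh)$ by Lemma 5.

Divide the noise samples into blocks of $2K+1$ consecutive samples, with $K$ independent of $T$. We take $K$ so large that:

- $Kh\ge R$, and $c_j=0$ for $|j|>K$;
- all samples outside a block, including periodic copies, contribute at most $\varepsilon/2$ to the $L^1$ norm on the window of radius $R$ at its center.

The second condition can be met because the samples are bounded and $\chi$ decays rapidly.

Call a block *good* if its samples are so close to $(c_j)_{|j|\le K}$ that their contribution differs from the shifted $w$ by at most $\varepsilon/2$ in $L^1$. The blocks are good independently, with a fixed probability $\pi_0>0$. By Hoeffding's inequality, at least $\pi_0N/2$ of the $N\ge cT$ blocks are good, except with probability at most $e^{-\pi_0^2N/2}$.

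On this event, Lemma 6 applies with $\theta=1$, and Proposition 3 gives (a) and (b) for large $T$. Finally, $\|\omega^\ell-\omega^0\|_\infty\le C/\sqrt T\le a/2$, which proves the amplitude bound. ∎

### D. Pass bands containing the transitions

*Proof of Theorem 2(ii).* Consider real trigonometric polynomials $e(t)\in\mathbb R^m$ whose frequencies are transition frequencies. Let $E(e)$ be the time average of $\sum_ke_k(t)\,e^{-tA_0}A_ke^{tA_0}$.

The range of $E$ is $\mathfrak m$. Indeed, if $X\in\mathfrak m$ is orthogonal to the range, the choice $e=g_X^0$ shows that $|g_X^0|^2$ has mean zero. Then $X\perp\mathfrak m$, and $X=0$. Choose $e^{(i)}$ such that the operators $E_i=E(e^{(i)})$ form a basis of $\mathfrak m$.

The driftless system with control operators $E_i$ generates $\mathfrak g$. Lemma 5, applied to this system, gives band-limited Schwartz functions $\bar w,\bar\psi_1,\dots,\bar\psi_d$ for which its matrix $\bar M(\bar w)$ is invertible. Define

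$$w_\theta(t)=\theta\sum_i\bar w_i(\theta t)\,e^{(i)}(t),$$

and define $\psi_{\theta,j}$ from $\bar\psi_j$ in the same way. Since $B$ is open, their spectra lie in $B$ for small $\theta$.

In the slow time $s=\theta t$, the operator $e^{-tA_0}U_{w_\theta}(t)$ solves a linear equation with bounded coefficients. By the Riemann–Lebesgue lemma, these coefficients converge weakly to $\sum_i\bar w_i(s)E_i$ as $\theta\to0$. By the Arzelà–Ascoli theorem and uniqueness, the solutions converge locally uniformly to the driftless propagator. The same weak convergence, with the integrability of $\bar\psi_j$, gives $M(w_\theta)\to\bar M(\bar w)$.

The norms $\|\psi_{\theta,j}\|_{L^1}$ are bounded, and the tails beyond $|t|=R/\theta$ are uniformly small for large $R$. Hence Eq. (15) gives (W) with radius $R/\theta$, where $R,\varepsilon,\gamma$ are independent of small $\theta$.

Let $u$ be the $T$-periodization of

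$$\sum_{j=1}^{\lfloor\theta T/(2R')\rfloor}w_\theta\big(t-(2j-1)R'/\theta\big).$$

Here $R'\ge R$ is fixed so large that $\int_{|t|>R'/\theta}|w_\theta|\le\varepsilon$. On the window of each copy, the other copies then contribute at most $\varepsilon$ in $L^1$. Also $\|u\|_\infty\le C_0\theta$.

For $\theta T\ge2R'$, Lemma 6 applies with $q=1/(8R')$. Proposition 3 applies once $\kappa\theta T\ge C_*$. The iterates then satisfy $\|\omega^\ell\|\le(C_0+\kappa)\theta\sqrt T$. Taking $\theta=a/(C_0+\kappa)$ completes the proof. ∎

### E. Necessary pulse durations

The order $1/a$ in Theorem 2(ii) cannot be improved by any method. If $\|\omega\|\le a\sqrt T$, then $\int|\omega|\le aT$, and $U_\omega(T)$ lies within distance $baT$ of $e^{TA_0}$. Thus $T\ge c/a$ is necessary whenever the maximizers of $\phi$ have positive distance from the free evolution.

Far from resonance, much longer pulses are necessary. The proof uses a superadiabatic expansion [20].

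**Proposition 7.** *Consider a spin $1/2$ with $H=\nu I_z+\omega_1I_x+\omega_2I_y$. Let $\Omega\le\nu/2$, $a\le\nu/4$ and $N=\lfloor\nu/(4\Omega)+1/2\rfloor$. If $\omega\in V_B$ inverts $I_z$ and $\|\omega\|_\infty\le a$, then*

$$T\ge a^{-1}\big(\nu/(2a)\big)^{2N}.$$

*Proof.* Put $w=\omega_1+i\omega_2$ and $\epsilon=a/\nu$. The stereographic coordinate of the Bloch vector obeys

$$\dot z=i\nu z-\tfrac i2w+\tfrac i2\bar wz^2.$$

On trigonometric polynomials with frequencies in $[-\nu/2,\nu/2]$, Bernstein's inequality and a Neumann series show that $Q=(d/dt-i\nu)^{-1}$ has norm at most $2/\nu$ for the supremum norm. Define

$$z_0=Q\big(-\tfrac i2w\big),\qquad z_j=Q\Big(\tfrac i2\bar w\sum_{k+l=j-1}z_kz_l\Big),\quad1\le j<N.$$

Their frequencies are at most $(2N-1)\Omega\le\nu/2$. By induction, $\|z_j\|_\infty\le\mathrm{Cat}_j\,\epsilon^{2j+1}$, where the Catalan numbers satisfy $\mathrm{Cat}_j\le4^j$.

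Hence $\zeta=\sum_{j<N}z_j$ satisfies $|\zeta|\le1/3$. It solves the equation for $z$ with a residual of modulus at most

$$\tfrac a2\sum_{j\ge N}(2\epsilon)^{2j}\le\tfrac23a(2\epsilon)^{2N}.$$

The exact flow is an isometry of the spherical metric $2|dz|/(1+|z|^2)$. The angle between $z(t)$ and $\zeta(t)$ therefore grows at a rate of at most $\frac43a(2\epsilon)^{2N}$. The point $\zeta(t)$ remains within an angle $2/3$ of the initial pole. Inversion thus requires $\pi-\frac43\le\frac43aT(2\epsilon)^{2N}$, which implies the claim. ∎

## V. Design of smooth NMR experiments

We now verify the hypotheses of Theorem 2 for the three design problems of Ref. [4].

### A. Spin-state-selective coherence transfer

Let $H_0=2\pi J_{IS}I_zS_z$ with $J_{IS}\neq0$, and with controls $I_x,I_y,S_x,S_y$. The controls generate $\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, which acts irreducibly on the nine two-spin operators. Thus $\mathfrak g=\mathfrak{su}(4)$. The transition frequencies are $\pm\pi J_{IS}$.

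For the transfer $S^+\to\rho_D=I^-S^\alpha$, we maximize $\phi=\operatorname{Re}z$, where $z=\operatorname{Tr}(\rho_D^\dagger US^+U^\dagger)$. Since $\rho_D=|1\rangle\langle2|$ for two orthonormal states, we have $z=x^\dagger S^+y$ with $x=U^\dagger|1\rangle$ and $y=U^\dagger|2\rangle$. It suffices to check (K) on the manifold of orthonormal pairs $(x,y)$.

Splitting the vectors according to the state of spin $S$ gives $z=x_\alpha^\dagger y_\beta$, so $|z|\le1$, and

$$2(1-\phi)=|x_\alpha-y_\beta|^2+|x_\beta|^2+|y_\alpha|^2 .$$

The maximizers form the sphere $x=(e,0)$, $y=(0,e)$, $|e|=1$. The deficit $1-\phi$ is comparable to the squared distance from this sphere, which gives (K2). These points also maximize the objective $|z|^2$ of Ref. [4].

At a critical point, $z$ is real and the Lagrange equations are $S^+y=zx+\tau y$ and $S^-x=zy+\bar\tau x$ for some $\tau\in\mathbb C$. Their components give

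$$zy_\beta=(z^2-|\tau|^2)x_\alpha,\qquad zx_\alpha=(z^2-|\tau|^2)y_\beta .$$

If $z\ne0$, it follows that $y_\beta=\pm x_\alpha$ and $z^2-|\tau|^2=|z|$. Hence $z=\pm1$. At $z=-1$, changing the phase of $y$ gives positive curvature.

If $z=0$, the Lagrange equations force $x=(0,e)$ and $y=(f,0)$. Choose a $2\times2$ unitary $W$ with $W^2e=-f$. Along the orthonormal pairs

$$x=(\sin s\,We,\ \cos s\,e),\qquad y=(\cos s\,f,\ -\sin s\,W^\dagger f),$$

we have $\phi=\sin^2s$. This proves (K1). Theorem 2 therefore gives complete transfer by a band-limited pulse.

### B. Hermitian transfers, gates and $^{23}$Na excitation

For Hermitian $\rho_0$ and $\rho_D$, let $\phi=\operatorname{Tr}(\rho_DU\rho_0U^\dagger)$ on $SU(n)$. Its critical points are well known [21]: they occur when $\rho=U\rho_0U^\dagger$ commutes with $\rho_D$. In a common eigenbasis, with eigenvalues $r_i$ and $c_i$, the second derivative along $e^{sX}U$ is

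$$-\sum_{i,j}(c_i-c_j)(r_i-r_j)|X_{ij}|^2 .$$

There is a positive direction unless the eigenvalues are similarly ordered, and in that case $\phi$ equals the unitary bound. At a maximum, every null direction is a sum of generators commuting with $\rho_D$ or with $\rho$. It is therefore tangent to an orbit of the two stabilizer groups, on which $\phi$ is constant. Thus (K) holds.

For a gate $U_D$, take $\phi=|\operatorname{Tr}W|^2$ with $W=U_D^\dagger U$. If $\operatorname{Tr}W=0$, the Hessian $2|\operatorname{Tr}(WX)|^2$ has a positive direction. Otherwise, choose the irrelevant global phase so that $\operatorname{Tr}W>0$. Criticality then means that $W$ is Hermitian, with eigenvalues $\pm1$. Rotating an eigenvalue $-1$ gives positive curvature, while at $W=1$ the Hessian on $\mathfrak{su}(n)$ is $-2n|X|^2$. Again (K) holds.

For $^{23}$Na, the spin is $3/2$, the drift is $H_0=\frac{\omega_Q}2(3I_z^2-\frac{15}4)$ with $\omega_Q>0$, and the controls are $I_x,I_y$. Under rotations, $\mathfrak{su}(4)$ splits into irreducible tensors of ranks 1, 2 and 3. The controls and the drift supply the first two. The commutator $[I_z^2,I_+^2]$ has coherence order two and is not proportional to $I_+^2$, so it supplies the third.

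Hence $\mathfrak g=\mathfrak{su}(4)$, and both central and satellite excitation converge to their unitary bounds. Theorem 2(ii) applies to any band containing $0$ and $\pm3\omega_Q$.

### C. Broadband optimization

Consider finitely many distinct positive values of $\omega_Q$, driven by one pulse, and let $\phi$ be the sum of the individual transfer efficiencies.

A finite family of controllable systems on a simple compact group is jointly controllable unless the generators of two members are related by a Lie algebra automorphism [22]. Such an automorphism preserves the Killing form, so it cannot relate drifts of different magnitude. Thus $\mathfrak g$ is the full direct sum of copies of $\mathfrak{su}(4)$.

Condition (K) passes to sums over a product group. Theorem 2 therefore yields one band-limited pulse attaining the unitary bound simultaneously at all sampled couplings.

## VI. Conclusion

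We have shown that frequency truncation can be enforced exactly within a monotonic algorithm. For long pulses, the algorithm converges geometrically to the global optimum of the standard NMR objectives, for any controllable system, pass band and amplitude limit. When the band contains the transitions, a suitable initial pulse achieves this at a duration of optimal order in the rf amplitude.

The analysis concerns exact propagation without relaxation, and we report no numerical experiments. Band limitation refers to the Fourier series on $[0,T]$, with the endpoint conditions controlling the switching. The global theorem uses an amplitude bound in place of the running cost. Its constants depend on the system and are not explicit, and Proposition 7 shows that they must be very large for narrow off-resonant bands. Estimating them for specific spin systems remains open.
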